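\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\kos}{/\!\!/}

\begin{document}

\title[Descent of quasi-regularity]{Descent of quasi-regularity and higher Andr\'e-Quillen homology of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\mmm,k)\to(B,\nnn,l)$ be a local homomorphism of finite flat dimension between arbitrary local rings. Alvite, Barral and Majadas proved that the vanishing of the Andr\'e-Quillen homology module $\HH_2(B,l,l)$ descends to $A$. We prove that, for every $d\geq 2$ and in every characteristic, the vanishing of $\HH_n(B,l,l)$ for all $n\geq d$ descends to $A$. In particular, quasi-regularity of the maximal ideal descends. We also prove that $\HH_n(A,k,l)\to \HH_n(B,l,l)$ is injective for even $n$, with $n\leq 2p$ if the residue characteristic $p$ is positive. For $p\neq 2$ this is optimal: injectivity fails in every other degree $n\geq 3$ for suitable flat homomorphisms.
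\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

For a noetherian local ring $(A,\mmm,k)$, the vanishing of $\HH_2(A,k,k)$ forces the vanishing of $\HH_n(A,k,k)$ for all $n\geq 2$, and both conditions mean that $A$ is regular. For general local rings they are far apart: by examples of F. Planas-Vilanova \cite{Pl} and M. Andr\'e \cite{An2}, the first non-zero module can appear in an arbitrarily high degree. The weak condition is called formal regularity (for the discrete topology) by S. Alvite, N. G. Barral and J. Majadas \cite{ABM}. The strong one says that $\mmm$ is \emph{quasi-regular} in the sense of D. Quillen, that is, $\Tor^A_*(k,k)=\wedge^*_k\,\mmm/\mmm^2$ (see \cite[Definition 1.27]{ABM}). It is shown in \cite{ABM} that valuation rings and perfectoid rings satisfy the strong condition, and that the weak one descends: if $(A,\mmm,k)\to(B,\nnn,l)$ is a local homomorphism with $\Tor_n^A(k,B)=0$ for $n\gg0$, then $\HH_2(A,k,l)\to\HH_2(B,l,l)$ is injective \cite[Theorems 2.1 and 3.1]{ABM}. Here we descend the strong condition, and in fact the vanishing from any degree on:\\

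\noindent\textbf{Theorem \ref{descent}.} \textit{Let $(A,\mmm,k)\to(B,\nnn,l)$ be a local homomorphism of arbitrary local rings. Assume that some $B$-module $M$ with $\nnn M\neq M$ satisfies $\Tor_n^A(k,M)=0$ for $n\gg0$ (for instance $M=B$, if $B$ has finite flat dimension over $A$). Let $d\geq2$. If $\HH_n(B,l,l)=0$ for all $n\geq d$, then $\HH_n(A,k,k)=0$ for all $n\geq d$.}\\

Thus the conclusions of the descent theorem from perfectoid rings and of the theorems of Kunz and Rodicio, in the non-noetherian forms given in \cite{ABM}, extend from one homological degree to all of them.

One would like to deduce Theorem \ref{descent} from injectivity in each degree. This is not possible, and outside characteristic $2$ we can say exactly in which degrees injectivity holds:\\

\noindent\textbf{Theorems \ref{injective} and \ref{sharp}.} \textit{Under the same hypothesis on $A\to B$, let $p\geq0$ be the characteristic of $l$. Then $\HH_n(A,k,l)\to\HH_n(B,l,l)$ is injective for all even $n\geq 2$ if $p=0$, and for all even $n$ with $2\leq n\leq 2p$ if $p>0$. If $p\neq2$, then for every other $n\geq3$ there is a flat local homomorphism for which it is not injective.}\\

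The missing degrees are controlled by a rigidity theorem (Theorem \ref{rigid}). It says in particular that Quillen's conjecture on homomorphisms of finite flat dimension, read with coefficients in a residue field of positive characteristic, needs no noetherian hypothesis. In characteristic zero it does need one (Example \ref{even}).

For noetherian rings and $M=B$, Theorem \ref{descent} follows from work of L. Avramov. He proved injectivity on the even degree generators of the Tor algebras \cite{Av1}, and Quillen's conjecture \cite{Av2}. We borrow from him and from \cite{ABM} the detection of classes by their divided powers. Our nilpotence lemma is a relative of the mapping theorem of Y. F\'elix and S. Halperin \cite{FH}. The comparison of Poincar\'e series in Section 2 goes back to J.-P. Serre, and J. Turner \cite{Tu} used it to prove the case of Theorem \ref{rawrigid}(i) in which the total homotopy is finite dimensional. Recently T. Sch\"urg \cite{Sc} proved Quillen's other conjecture, which has no hypothesis on flat dimension, for noetherian rings in positive characteristic. Two of our steps also occur in his proof: lifting a top cotangent class to a free algebra, and the vanishing of maps from high powers of an ideal to a bounded module. These proofs of Quillen's conjectures work with homology of finite type, which we do not have.

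In Section 1 we replace a local homomorphism by a homomorphism of connected simplicial algebras. Section 2 proves the results for these algebras, and Section 3 translates them back and gives the applications. Section 4 contains the counterexamples. We leave two questions open. We do not determine all the degrees of injectivity for $p=2$. Also, our coefficients are always residue fields. This is necessary for homomorphisms of finite flat dimension (Example \ref{coefficients}), but we do not know whether it is for faithfully flat ones (compare \cite[Question 1.5.1]{Ly}).

\section{Connected algebras}

We write $\HH_n(A,B,M)=\pi_n(\mathbb{L}_{B|A}\otimes_BM)$, and we use base change, localization and the Jacobi-Zariski sequence \cite{An1} freely. Simplicial rings are commutative and are regarded as objects of their $\infty$-category. Tensor products, symmetric powers, limits and colimits are the derived ones. A module is \emph{$m$-connective} if $\pi_i=0$ for $i<m$, and \emph{bounded} if it is $0$-connective and $\pi_i=0$ for $i\gg0$. For a family $Y$ of elements of $\pi_0R$, we denote by $R\kos Y=R\otimes_{\mathbb{Z}[Y]}\mathbb{Z}$ the Koszul complex.

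Fix a field $l$ of characteristic $p\geq0$. An \emph{algebra} is a simplicial $l$-algebra. It is \emph{connected} if $l=\pi_0R$, and \emph{ind-bounded} if it is a filtered colimit of bounded algebras, connected or not. If $R$ is augmented over $l$, for instance connected, we put
\[ Q(R)=\mathbb{L}_{R|l}\otimes_Rl,\qquad Q_n(R)=\pi_nQ(R). \]
The functor $Q$ preserves pushouts. For a homomorphism $R'\to R$, we write $\pi_n(R,R')$ and $Q_n(R,R')$ for the homotopy groups of the cofibres of $R'\to R$ and $Q(R')\to Q(R)$. The free algebra on a class of degree $m$ is $E_m=\Sym(l[m])$. The Poincar\'e series of a module $X$ is $h_X(t)=\sum_i\dim_l(\pi_iX)t^i$.

\subsection{Standard facts}

We will use the following results.
\begin{enumerate}
\item[(F1)] If a module $I$ is $1$-connective (resp. $2$-connective), then $\Sym^j(I)$ is $j$-connective (resp. $2j$-connective). For a vector space $V$, $\pi_*\Sym(V[2])$ is the divided power algebra $\Gamma(V)$ \cite[I.4.3.2.1]{Il}. If $j\geq2$ and $j!\neq0$ in $l$, then $\Sym^j(l[m])$ is $l[jm]$ for $m$ even and zero for $m$ odd.
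\item[(F2)] The ring $\pi_*R$ is strictly anti-commutative and has natural divided powers $\gamma_j$ in positive even degrees \cite{Ca}, \cite{Ri}. They satisfy the usual identities, including $x^j=j!\gamma_j(x)$, and $\gamma_j(xy)=0$ for $j\geq2$ and $x,y$ of odd degree. If $x$ is classified by $E_m\to R$, then $\gamma_j(x)$ comes from $\Sym^j(l[m])$.
\item[(F3)] (Hurewicz theorem \cite[25.3.6.1]{Lu}.) Let $R'\to R$ be a homomorphism of connected algebras and $m\geq1$. Then $\pi_i(R,R')=0$ for all $i<m$ if and only if $Q_i(R,R')=0$ for all $i<m$, and in this case $\pi_m(R,R')=Q_m(R,R')$.
\item[(F4)] The map of Postnikov truncations $\tau_{\leq i}R\to\tau_{\leq i-1}R$ is a square-zero extension by $(\pi_iR)[i]$ \cite[2.2.1.1]{TV}.
\item[(F5)] For a connected algebra $R$, the powers $I^j$ of the augmentation ideal of a free model form a natural filtration with $I^j/I^{j+1}=\Sym^jQ(R)$, and $I^j$ is $j$-connective \cite[\S6]{Qu}.
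\item[(F6)] Let $p>0$ and $m\geq2$. Then $\pi_*E_m$ is the homology of $K(\mathbb{Z},m)$ with coefficients in $l$, and $\pi_{m+2p-2}\Sym^p(l[m])\neq0$ \cite{Ca}. By results of Serre and Umeda \cite[Proposition 3.2]{Tu},
\[ \log_p h_{E_m}(1-p^{-s})\sim s^{m-1}/(m-1)!\qquad(s\to\infty). \]
Note also that $h_{E_1}(t)=1+t$.
\end{enumerate}

We say that a class $x$ of positive even degree is \emph{$\Gamma$-nilpotent} if $\gamma_j(x)=0$ for $j\gg0$.

\subsection{Cells}

Attaching an $m$-cell to a connected algebra $R$ along $z\in\pi_{m-1}R$ (with $z=0$ if $m=1$) means forming $R_1=R\otimes_{E_{m-1}}l$. Then $R_1\otimes_Rl=E_m$, and $R_1$ has an increasing filtration by $R$-modules with quotients $R\otimes_l\Sym^j(l[m])$, $j\geq0$.

Every connected algebra $R$ is the colimit of a sequence $l=R^{(0)}\to R^{(1)}\to\cdots$ such that $Q_i(R^{(m)})=Q_i(R)$ for $i\leq m$ and $Q_i(R^{(m)})=0$ for $i>m$. Indeed, (F3) gives $\pi_m(R,R^{(m-1)})=Q_m(R)$, and we obtain $R^{(m)}$ by attaching one $m$-cell for each element of a basis of this space.

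\begin{lem}\label{series}
Let $R$ be a connected algebra. The following inequalities hold coefficientwise.\\
(i) $h_{X\otimes_RY}\leq h_{X\otimes_Rl}\,h_Y$ for any $0$-connective $R$-modules $X$, $Y$.\\
(ii) $h_R\leq\prod_m h_{E_m}^{\dim Q_m(R)}$ if $Q_*(R)$ is finite dimensional.
\end{lem}
\begin{proof}
For (i), filter $Y$ by its Postnikov tower, whose layers are direct sums of shifts of $l$. If $R_1$ is obtained from $R_0$ by attaching an $m$-cell, (i) gives $h_{R_1}\leq h_{E_m}h_{R_0}$, and (ii) follows by induction.
\end{proof}

\begin{lem}\label{lift}
Let $R$ be a connected algebra and $u:Q_n(R)\to l$ a linear form, $n\geq1$. Assume that $Q_{i+1}(R)=0$ for every $i>n$ such that $\pi_iE_n\neq0$. Then there is a homomorphism $f:R\to E_n$ with $Q_n(f)=u$.
\end{lem}
\begin{proof}
The form $u$ defines a homomorphism $R\to l\oplus l[n]=\tau_{\leq n}E_n$. By (F4), the obstruction to lifting from $\tau_{\leq i-1}E_n$ to $\tau_{\leq i}E_n$ lies in $\mathrm{Hom}_l(Q_{i+1}(R),\pi_iE_n)=0$. Now pass to the limit.
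\end{proof}

\subsection{The Tor algebra}

For a connected algebra $R$, let $T(R)=l\otimes_Rl$ be its suspension and let $\cH(R)=\pi_*T(R)$. This is a connected graded Hopf algebra. Its comultiplication $\Delta$ is induced by a homomorphism of simplicial algebras, and so it commutes with divided powers. We have $Q(T(R))=Q(R)[1]$, $\cH_1(R)=0$ and $\cH_2(R)=Q_1(R)=\pi_1R$.

We will use that a map of connected graded coalgebras is injective if it is injective on primitive elements. For instance, $\Gamma(Q_1(R))$ is a Hopf subalgebra of $\cH(R)$. An element of $\cH(R)$ is \emph{decomposable} if it is a linear combination of products of two elements of positive degree and of divided powers $\gamma_j(y)$ with $j\geq2$.

\begin{lem}\label{indec}
If $x\in\cH_n(R)$ has positive even degree and is not decomposable, then $\gamma_j(x)\neq0$ for all $j$.
\end{lem}
\begin{proof}
Write $\cH=\cH(R)$. Let $\mathfrak{a}$ be the ideal generated by the elements of degrees $1,\dots,n-1$ and by their divided powers $\gamma_j$, $j\geq1$. Let $\mathfrak{b}=\mathfrak{a}\otimes\cH+\cH\otimes\mathfrak{a}$. By (F2) both ideals are stable under $\gamma_j$ for $j\geq1$, and hence $\Delta(\mathfrak{a})\subset\mathfrak{b}$. Since $\Delta x\equiv x\otimes1+1\otimes x$ modulo $\mathfrak{b}$, we get
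\[ \Delta\gamma_j(x)\equiv\sum_{r+s=j}\gamma_r(x)\otimes\gamma_s(x)\pmod{\mathfrak{b}}. \]
By hypothesis $x\notin\mathfrak{a}$. If $\gamma_{j-1}(x)\notin\mathfrak{a}$, then the summand $\gamma_{j-1}(x)\otimes x$, which is the only one of its bidegree, is not in $\mathfrak{b}$. So $\gamma_j(x)\notin\mathfrak{a}$.
\end{proof}

Let $I^j$ be the filtration (F5) of $T(R)$. The projection $I\to I/I^2$ gives natural maps $\rho:\cH_n(R)\to Q_{n-1}(R)$, which vanish on decomposable elements. The next lemma is the usual argument with Adams operations (compare \cite{Lo}).

\begin{lem}\label{adams}
Let $n\geq2$, with $n\leq2p$ if $p>0$. There is a subspace $\cH_n^\circ(R)\subset\cH_n(R)$, natural in $R$, such that $\rho:\cH_n^\circ(R)\to Q_{n-1}(R)$ is surjective. This map is bijective if $n\neq2p$, and its kernel is contained in $\Gamma^p(Q_1(R))$ if $n=2p$.
\end{lem}
\begin{proof}
Let $a=2$ if $p=0$, and let $a$ be a primitive root modulo $p$ otherwise. A self-map of the circle of degree $a$ induces a natural endomorphism $\psi$ of the suspension $T(R)$. It acts by $a$ on $Q(R)[1]$, and therefore by $a^j$ on $\pi_*(I^j/I^{j+1})$. By (F1) and (F5), $I^j$ is $2j$-connective. So on each $\pi_iI^j$ the operator $\psi$ is annihilated by a product of factors $\psi-a^r$, and taking the generalized eigenspace $(-)^\circ$ of the eigenvalue $a$ is exact. We get an exact sequence
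\[ (\pi_nI^2)^\circ\to\cH_n^\circ(R)\to Q_{n-1}(R)\to(\pi_{n-1}I^2)^\circ. \]
If $p=0$, the two ends vanish. If $p>0$, then $a^j\neq a$ for $2\leq j<p$, and so $(\pi_iI^2)^\circ=(\pi_iI^p)^\circ$. Finally $\pi_iI^p=0$ for $i<2p$, and $\pi_{2p}I^p=\Gamma^p(Q_1(R))$.
\end{proof}

\begin{lem}\label{exterior}
Let $p>0$ and let $R$ be a connected algebra with $\pi_1R=0$. If all the elements of positive even degree of $\cH(R)$ are $\Gamma$-nilpotent, then $R\simeq l$.
\end{lem}
\begin{proof}
Let $P\subset\cH(R)$ be the space of primitive elements of odd degree. The exterior algebra $\Lambda=\wedge P$ embeds in $\cH(R)$ as a Hopf subalgebra, which is stable under divided powers by (F2). The homology $\mathrm{Cotor}^\Lambda(l,l)$ of the cobar complex of $\Lambda$ is the polynomial algebra on $P$ shifted down by one. In particular, it is concentrated in even total degrees.

We claim that $\Lambda=\cH(R)$. Otherwise let $z\notin\Lambda$ be of minimal degree. It is not decomposable, so its degree is odd by Lemma \ref{indec}. Its reduced coproduct is then a cycle of odd total degree in the cobar complex of $\Lambda$, and so it is the reduced coproduct of some $z_0\in\Lambda$. Then $z-z_0\in P$, a contradiction.

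Now regard $R$ as a DG algebra whose augmentation ideal lies in degrees $\geq2$. It is quasi-isomorphic to the cobar construction of its bar construction \cite{HMS}, and the homology of the bar construction is the coalgebra $\cH(R)=\Lambda$. The filtration by word length is finite in each degree, and it gives a multiplicative spectral sequence from $\mathrm{Cotor}^\Lambda(l,l)$ to $\pi_*R$. This degenerates by parity. So the graded ring associated to a multiplicative filtration of $\pi_*R$ is a polynomial ring. But $x^p=p!\gamma_p(x)=0$ for every $x\in\pi_*R$ of positive even degree. Hence the polynomial ring has no variables, and $\pi_*R=l$.
\end{proof}

\subsection{Nilpotence}

\begin{defn}
(i) A pair $(F,N)$ formed by an algebra and a module over it is \emph{$\Gamma$-nil} if the following holds. For every $F$-algebra $D$, every $x$ of positive even degree in the kernel of $\pi_*D\to\pi_*(D\otimes_F\pi_0F)$, and every $\nu\in\pi_*(D\otimes_FN)$, we have $\gamma_j(x)\nu=0$ for $j\gg0$.

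(ii) A homomorphism $R\to S$ of connected algebras is \emph{$\Gamma$-nil} if, for every homomorphism $R\to R'$ of connected algebras, all the elements of positive even degree in the kernel of $\cH(R')\to\cH(S\otimes_RR')$ are $\Gamma$-nilpotent.
\end{defn}

\begin{lem}\label{nil}
If $N$ is bounded, then $(F,N)$ is $\Gamma$-nil. A filtered colimit of $\Gamma$-nil pairs is $\Gamma$-nil.
\end{lem}
\begin{proof}
Suppose that $\pi_iN=0$ for $i>b$. Let $I$ be the fibre of $F\to\pi_0F$, and let $\mu_j:\Sym_F^j(I)\to F$ be the multiplication. By (F1), $\Sym_F^j(I)\otimes_FN$ is $j$-connective, so $\mu_j\otimes_FN$ is null for $j>b$. A class $x\in\pi_nD$ as in the definition factors as $D[n]\to D\otimes_FI\to D$. By (F2), $\gamma_j(x)$ then factors through
\[ D\otimes_F\mu_j:\Sym_D^j(D\otimes_FI)\to D. \]
Therefore it acts as zero on $D\otimes_FN$ for $j>b$.

If $(F,N)=\varinjlim(F_i,N_i)$, then $D\otimes_F\pi_0F=\varinjlim D\otimes_{F_i}\pi_0F_i$ and $D\otimes_FN=\varinjlim D\otimes_{F_i}N_i$. So $x$ dies, and $\nu$ is defined, at some stage $i$.
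\end{proof}

The following hypothesis is slightly weaker than the one in the introduction.

\begin{defn}
A local homomorphism $(A,\mmm,k)\to(B,\nnn,l)$ is \emph{tame} if there is a $B$-module $M$ with $\Tor^B_*(l,M)\neq0$ such that $(B,M)$ is a filtered colimit of pairs $(B_i,M_i)$, where $B_i$ is an $A$-algebra and $M_i$ is a $B_i$-module with $\Tor_n^A(k,M_i)=0$ for $n\gg0$. The bound may depend on $i$.
\end{defn}

\begin{prop}\label{model}
Let $(A,\mmm,k)\to(B,\nnn,l)$ be a local homomorphism. There is a homomorphism $R\to S$ of connected ind-bounded $l$-algebras with the following properties, where $F=S\otimes_Rl$.\\
(i) There are compatible maps $\HH_n(A,k,l)\to Q_{n-1}(R)$ and $\HH_n(B,l,l)\to Q_{n-1}(S)$, which are injective for $n=2$ and bijective for $n\geq3$.\\
(ii) $Q_n(F)=\HH_n(A,B,l)$ for $n\geq2$. If $\Tor_n^A(k,B)=0$ for $n\gg0$, then $F$ is ind-bounded.\\
(iii) If $A\to B$ is tame, then $R\to S$ is $\Gamma$-nil.
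\end{prop}
\begin{proof}
The algebras $A_l=A\otimes_{\mathbb{Z}}l$ and $B_l=B\otimes_{\mathbb{Z}}l$ are bounded and augmented over $l$. Let $Y$ and $Z$ be sets of generators of the augmentation ideals of $\pi_0A_l$ and $\pi_0B_l$. Put
\[ R=A_l\kos Y,\qquad S=B_l\kos(Y\sqcup Z)=(B\otimes_AR)\kos Z, \]
so that $F=(B\otimes_Al)\kos Z$. These algebras are connected. A Koszul complex is the filtered colimit of the Koszul complexes on the finite subfamilies, and so $R$ and $S$ are ind-bounded, as is $F$ when $B\otimes_Al$ is bounded. Passing to a Koszul complex does not change $Q_n$ for $n\geq2$, and it is injective on $Q_1$. This proves (ii).

For $n\geq2$ we have $\HH_n(k,l,l)=0=\HH_n(\mathbb{Z},l,l)$. Hence $\HH_n(A,k,l)=\HH_n(A,l,l)$, and the connecting map
\[ \HH_n(A,l,l)\to\HH_{n-1}(\mathbb{Z},A,l)=Q_{n-1}(A_l) \]
is injective for $n=2$ and bijective for $n\geq3$. The same holds for $B$, and (i) follows.

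For (iii), let $N=F\otimes_BM=(M\otimes_Al)\kos Z$. A finite subset $Z_0\subset Z$ is defined over $B_i\otimes_Al$ for large $i$, and the modules $(M_i\otimes_Al)\kos Z_0$ are bounded. Taking the colimit first over $i$ and then over $Z_0$, Lemma \ref{nil} shows that $(F,N)$ is $\Gamma$-nil.

Let $R\to R'$ be given and $S'=S\otimes_RR'$, so that $F=S'\otimes_{R'}l$. Consider the $F$-algebra $D=l\otimes_{S'}F=T(R')$. The map $D\to D\otimes_Fl$ is $T(R')\to T(S')$. The composition $B\to F\to D$ factors through $l$, and so
\[ D\otimes_FN=D\otimes_BM=D\otimes_l(l\otimes_BM). \]
The homotopy of this module is a non-zero free $\cH(R')$-module. Taking as $\nu$ an element of a basis, we obtain (iii).
\end{proof}

\section{Descent: simplicial results}

The aim of this section is to prove the following three theorems.

\begin{thm}\label{rawinj}
Let $R\to S$ be a $\Gamma$-nil homomorphism of connected algebras. Let $n\geq2$ be even, with $n\leq2p$ if $p>0$. Then $Q_{n-1}(R)\to Q_{n-1}(S)$ is injective.
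\end{thm}

\begin{thm}\label{rawrigid}
Let $R$ be a connected ind-bounded algebra.\\
(i) If $p>0$ and $Q_n(R)=0$ for $n\gg0$, then $Q_n(R)=0$ for all $n\geq2$.\\
(ii) If $p=0$ and $Q_n(R)\neq0$ for an even $n\geq2$, then $Q_{jn+1}(R)\neq0$ for some $j\geq2$.
\end{thm}

\begin{thm}\label{rawdescent}
Let $R\to S$ be a $\Gamma$-nil homomorphism of connected ind-bounded algebras, and let $e\geq2$. If $Q_n(S)=0$ for all $n\geq e$, then $Q_n(R)=0$ for all $n\geq e$.
\end{thm}

When $\pi_*R$ is finite dimensional, Theorem \ref{rawrigid}(i) is the algebraic Serre theorem of \cite{Tu}. In our case the Poincar\'e series of $R$ is not even defined. We will extract from $R$ an algebra with finitely many cells and compare Poincar\'e series there.

\begin{proof}[Proof of Theorem \ref{rawinj}]
The non-zero elements of $W=Q_1(R)=\cH_2(R)$ are not decomposable, so the case $n=2$ follows from Lemma \ref{indec}. Now put
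\begin{equation}\tag{$*$}
R'=R\otimes_{\Sym(W[1])}l,\qquad S'=S\otimes_RR'.
\end{equation}
Then $R'\to S'$ is $\Gamma$-nil and $\pi_1R'=0$. Since $W\to Q_1(S)$ is injective, $Q_i(R')=Q_i(R)$ and $Q_i(S')=Q_i(S)$ for all $i\geq2$. So for $n\geq4$ we can assume that $\cH_2(R)=0$.

Suppose that $q\neq0$ lies in the kernel of $Q_{n-1}(R)\to Q_{n-1}(S)$. By Lemma \ref{adams}, $q=\rho(x)$ for some $x\in\cH_n^\circ(R)$. The image $y\in\cH_n^\circ(S)$ of $x$ satisfies $\rho(y)=0$. So either $y=0$, or $n=2p$ and $y\in\Gamma^p(V)$, where $V=Q_1(S)$. In the latter case, the component of $\Delta y$ in $\Gamma^{p-1}(V)\otimes V$ vanishes because $\cH_2(R)=0$. As $\Gamma^p(V)\to\Gamma^{p-1}(V)\otimes V$ is injective, we have $y=0$ again.

Therefore $x$ is $\Gamma$-nilpotent. But $x$ is not decomposable, since $\rho(x)\neq0$. This contradicts Lemma \ref{indec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rawrigid}]
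(i) Suppose that the largest $n$ with $Q_n(R)\neq0$ is at least $2$. By Lemma \ref{lift} there is a homomorphism $f:R\to E_n$ with $Q_n(f)\neq0$. Choose an $n$-cell of $R$ on whose class $Q_n(f)$ does not vanish, and let $z\in\pi_{n-1}R^{(n-1)}$ be its attaching class. By (F3),
\[ \pi_{n-1}(R^{(n-1)},R^{(n-2)})=Q_{n-1}(R^{(n-1)})=Q_{n-1}(R). \]
The image of $z$ in this group is zero, since $z$ dies in $R$. So $z$ comes from $R^{(n-2)}$, and therefore from a subalgebra $P_0$ built from finitely many cells of dimension at most $n-2$.

Attaching the chosen cell to $P_0$, we obtain a connected algebra $P\to R$ such that $Q_*(P)$ is finite dimensional, $Q_i(P)=0$ for $i=n-1$ and for $i>n$, and $Q_n(P)\to Q_n(E_n)$ is bijective. Let $G=E_n\otimes_Pl$. Then $Q_*(G)$ is finite dimensional and $Q_i(G)=0$ for all $i\geq n$. By Lemma \ref{series}(ii) and (F6),
\[ \log_ph_G(1-p^{-s})=O(s^{n-2}). \]

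Since $P$ has finitely many cells, $P\to R$ factors through a bounded algebra, and hence through a truncation $\bar P=\tau_{\leq b}P$. The series $h_{\bar P}$ is a polynomial, by Lemma \ref{series}(ii). The resulting homomorphism $\bar P\to E_n$ makes $E_n$ a retract of $E_n\otimes_P\bar P$. So Lemma \ref{series}(i) gives $h_{E_n}\leq h_G\,h_{\bar P}$, and then
\[ \log_ph_{E_n}(1-p^{-s})=O(s^{n-2}). \]
This contradicts (F6).

(ii) Here $\pi_*E_n=l[x]$ is a polynomial ring. If $Q_{jn+1}(R)=0$ for all $j\geq2$, Lemma \ref{lift} gives $f:R\to E_n$ with $Q_n(f)\neq0$. By Lemma \ref{adams}, $\cH_{n+1}(R)\to\cH_{n+1}(E_n)$ is not zero.

Let $G=E_n\otimes_Rl$. Apply $-\otimes_Rl$ and $-\otimes_{E_n}l$ to the cofibre sequence $E_n[n]\xrightarrow{x}E_n\to l$. We obtain a commutative diagram with exact rows
\[
\begin{array}{ccccc}
\cH_{n+1}(R)&\xrightarrow{\ \partial\ }&\pi_0G&\xrightarrow{\ x\ }&\pi_nG\\
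\downarrow&&\|&&\downarrow\\
\cH_{n+1}(E_n)&\xrightarrow{\ \simeq\ }&l&\longrightarrow&0.
\end{array}
\]
Thus $\partial\neq0$, and so $x$ maps to zero in $\pi_nG$. The pair $(R,R)$ is $\Gamma$-nil by Lemma \ref{nil}. Taking $D=E_n$ and $\nu=1$, we get $x^j=j!\gamma_j(x)=0$ for large $j$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rawdescent}]
If $p=0$, Theorem \ref{rawinj} gives $Q_n(R)=0$ for odd $n\geq e$, and then Theorem \ref{rawrigid}(ii) gives it for even $n\geq e$.

Let $p>0$. By Theorem \ref{rawrigid}(i), $Q_n(S)=0$ for all $n\geq2$. Let $R'\to S'$ be as in $(*)$, and $V=Q_1(S')$. Then $S'\simeq\Sym(V[1])$ by (F3), and so $\cH(S')=\Gamma(V)$, whose primitive elements all have degree $2$.

The map $\cH(R')\to\cH(S')$ is zero in positive degrees. Indeed, in the lowest positive degree where it is not zero its image would consist of primitive elements, whereas $\cH_2(R')=0$. Since $R\to S$ is $\Gamma$-nil, all the elements of positive even degree of $\cH(R')$ are therefore $\Gamma$-nilpotent. By Lemma \ref{exterior}, $R'\simeq l$, and so $Q_n(R)=Q_n(R')=0$ for all $n\geq2$.
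\end{proof}

\section{Descent: results for rings}

\subsection{The descent theorems}

Throughout, $p\geq0$ is the characteristic of the residue fields. Theorem \ref{rawinj} and Proposition \ref{model} give:

\begin{thm}\label{injective}
Let $(A,\mmm,k)\to(B,\nnn,l)$ be a tame local homomorphism. Let $n\geq2$ be even, with $n\leq2p$ if $p>0$. Then $\HH_n(A,k,l)\to\HH_n(B,l,l)$ is injective. \qed
\end{thm}

In particular, injectivity holds in degrees $2$ and $4$ in every characteristic.

\begin{thm}\label{descent}
Let $(A,\mmm,k)\to(B,\nnn,l)$ be a tame local homomorphism and $d\geq2$. If $\HH_n(B,l,l)=0$ for all $n\geq d$, then $\HH_n(A,k,k)=0$ for all $n\geq d$. In particular, if $\nnn$ is quasi-regular, then so is $\mmm$.
\end{thm}
\begin{proof}
We have $\HH_n(A,k,l)=\HH_n(A,k,k)\otimes_kl$. For $d\geq3$, apply Theorem \ref{rawdescent} with $e=d-1$ to the homomorphism of Proposition \ref{model}. The case $d=2$ follows from the case $d=3$ and Theorem \ref{injective} with $n=2$.
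\end{proof}

\subsection{A conjecture of Quillen}

Applying Theorem \ref{rawrigid} to the algebras $R$ and $F$ of Proposition \ref{model}, we obtain:

\begin{thm}\label{rigid}
Let $(A,\mmm,k)$ be a local ring.\\
(i) If $p>0$ and $\HH_n(A,k,k)=0$ for $n\gg0$, then $\HH_n(A,k,k)=0$ for all $n\geq3$.\\
(ii) Let $p>0$ and let $A\to(B,\nnn,l)$ be a local homomorphism with $\Tor_n^A(k,B)=0$ for $n\gg0$. If $\HH_n(A,B,l)=0$ for $n\gg0$, then $\HH_n(A,B,l)=0$ for all $n\geq2$.\\
(iii) If $p=0$, $m\geq1$ and $\HH_{2m+1}(A,k,k)\neq0$, then $\HH_{2mj+2}(A,k,k)\neq0$ for some $j\geq2$. \qed
\end{thm}

This lets us complete Theorem \ref{descent} to an equivalence. For noetherian rings and $d=3$, it is Avramov's description of complete intersections under homomorphisms of finite flat dimension (see \cite{Av2}).

\begin{cor}
Let $(A,\mmm,k)\to(B,\nnn,l)$ be tame and $d\geq3$. The following are equivalent:\\
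(i) $\HH_n(B,l,l)=0$ for all $n\geq d$.\\
(ii) $\HH_n(A,k,k)=0$ and $\HH_{n-1}(A,B,l)=0$ for all $n\geq d$.
\end{cor}
\begin{proof}
For $n\geq3$ we have the exact sequence
\[ \HH_n(A,k,l)\to\HH_n(B,l,l)\to\HH_{n-1}(A,B,l)\to\HH_{n-1}(A,k,l)\xrightarrow{\alpha}\HH_{n-1}(B,l,l). \]
It shows that (ii) implies (i). Assume (i). By Theorem \ref{descent}, we only need $\alpha$ to be injective for $n=d$. If $d=3$, or if $p=0$ and $d$ is odd, this is Theorem \ref{injective}. In the other cases $\HH_{d-1}(A,k,k)=0$, by Theorem \ref{rigid}(i) or (iii).
\end{proof}

\subsection{Perfectoid algebras and finite Tor algebras}

In the next corollary, the vanishing of $\HH_2(A,k,k)$ is \cite[Corollary 3.2 and Proposition 3.8]{ABM}. For noetherian $A$, part (i) is due to B. Bhatt, S. Iyengar and L. Ma \cite{BIM}.

\begin{cor}\label{perfectoid}
Let $(A,\mmm,k)$ be a local ring. Then $\Tor_*^A(k,k)=\wedge_k^*\,\mmm/\mmm^2$ in each of the following cases:\\
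(i) There is a perfectoid $A$-algebra $B$ with $\mmm B\neq B$ and $\Tor_n^A(k,B)=0$ for $n\gg0$.\\
(ii) $\Tor_n^A(k,k)=0$ for $n\gg0$; for instance, $A$ has finite weak global dimension.
\end{cor}
\begin{proof}
In (i), let $\nnn\supset\mmm B$ be a maximal ideal of $B$. It is quasi-regular by \cite[Corollary 1.29]{ABM}, and we apply Theorem \ref{descent} to $A\to B_\nnn$. In (ii) we apply it to $A\to k$.
\end{proof}

\subsection{Results of Kunz and Rodicio}

For an $\mathbb{F}_p$-algebra $A$, we write ${}^\phi A$ for $A$ regarded as an $A$-algebra through the Frobenius homomorphism $\phi$. Flat dimension is denoted by $\fd$.

\begin{cor}\label{kunz}
Let $(A,\mmm,k)$ be a local $\mathbb{F}_p$-algebra. If $\fd_A({}^\phi A)<\infty$, then $\mmm$ is quasi-regular.
\end{cor}
\begin{proof}
The perfect closure $B=\varinjlim(A\xrightarrow{\phi}A\xrightarrow{\phi}\cdots)$ is a local ring. Each power of $\phi$ has finite flat dimension, so $A\to B$ is tame with $M=B$. Both $B$ and its residue field $l$ are perfect, and so $\mathbb{L}_{l|B}=0$. Now use Theorem \ref{descent}.
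\end{proof}

\begin{cor}
Let $A\to B$ be a flat ring homomorphism satisfying one of the following conditions:\\
(i) $A$ is an $\mathbb{F}_p$-algebra and the relative Frobenius ${}^\phi A\otimes_AB\to{}^\phi B$ has finite flat dimension.\\
(ii) $\fd_{B\otimes_AB}(B)<\infty$.\\
Then $\HH_n(A,B,k(\qqq))=0$ for all $n\geq1$ and every prime ideal $\qqq$ of $B$.
\end{cor}
\begin{proof}
The case $n=1$ is \cite[Theorems 3.12 and 3.10]{ABM}. Let $l=k(\qqq)$, let $\kappa$ be the residue field of $A$ at the contraction of $\qqq$, and let $C=B\otimes_A\kappa$. By flatness, the hypothesis passes to $\kappa\to C$, and for $n\geq2$ we have
\[ \HH_n(A,B,l)=\HH_n(\kappa,C,l)=\HH_{n+1}(C_\qqq,l,l). \]
In case (i), the Frobenius of $C$ is the composition of the flat map $C\to{}^\phi\kappa\otimes_\kappa C$ with the relative Frobenius, and we apply Corollary \ref{kunz} to $C_\qqq$. In case (ii), $\Tor_n^C(l,l)=\Tor_n^{C\otimes_\kappa C}(C,l\otimes_\kappa l)$ vanishes for $n\gg0$, and we apply Corollary \ref{perfectoid}(ii).
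\end{proof}

\section{Counterexamples}

Our examples are first built as simplicial algebras. They are turned into ordinary rings by the following result, which is in the spirit of the theorem of Kan and Thurston for groups \cite{KT}. The rings it produces are not noetherian in general.

\begin{prop}\label{discrete}
Let $A$ be a ring and $C$ a simplicial $A$-algebra of flat dimension at most $b$. There are an ordinary flat $A$-algebra $B$ and elements $a_1,\dots,a_b\in B$ such that $B\kos(a_1,\dots,a_b)\simeq C$ as $A$-algebras.
\end{prop}
\begin{proof}
The case $b=0$ is clear. Let $b>0$. Choose a polynomial $A$-algebra $P$ and a homomorphism $P\to C$ which is surjective on $\pi_0$. Its fibre $J$ is $0$-connective and has flat dimension at most $b-1$. Consider the simplicial $A[t]$-algebra
\[ C'=C[t]\times_{C[t,t^{-1}]}P[t,t^{-1}]. \]
As an $A$-module, $C'\simeq\bigoplus_{i\geq0}Pt^i\oplus\bigoplus_{i<0}Jt^i$, so it has flat dimension at most $b-1$. The fibre of $C'\to C[t]$ is $J[t,t^{-1}]$, on which $t$ is invertible. Hence $C'\kos t\simeq C$. By induction $C'\simeq B\kos(a_1,\dots,a_{b-1})$, and we take as $a_b$ a lift of $t\in\pi_0C'$.
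\end{proof}

Suppose that $A$ is an $l$-algebra and $C$ is connected, and let $\nnn$ be the kernel of $B\to\pi_0C=l$. As in Proposition \ref{model}, the map $B\to C$ induces isomorphisms
\begin{equation}\tag{$**$}
\HH_n(B_\nnn,l,l)=Q_{n-1}(C)\qquad(n\geq3).
\end{equation}

\begin{thm}\label{sharp}
Let $l$ be a field of characteristic $p\neq2$ and $n\geq3$. Assume that $n$ is odd, or that $p>0$ and $n>2p$. Then there is a flat local homomorphism $(A,\mmm,l)\to(B,\nnn,l)$ of local $l$-algebras such that $\HH_n(A,l,l)\to\HH_n(B,l,l)$ is not injective. If $n$ is odd, we can also arrange that $\HH_n(B,l,l)=0$.
\end{thm}
\begin{proof}
Write $n=2m+1$ if $n$ is odd and $n=2m+2p$ if $n$ is even, so that $m\geq1$. We use algebras with an additional grading, called weight.

Let $R=l\oplus l[2m]$ be the trivial square-zero extension, with generator $x$ of weight $1$. Attach to $R$ a $(2m+1)$-cell of weight $1$ along $x$, and let $S$ be the quotient of the result by its part of weight $\geq3$. The first two steps of the filtration by symmetric powers of the cell form the cone $K$ of $x:R[2m]\to R$, which lies in weights $\leq2$. The remaining quotients lie in weights $\geq3$, because $\Sym^2(l[2m+1])=0$. So $S\simeq K$ as an $R$-module.

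It follows that $\pi_*S$ has a basis formed by $1$ and one class of degree $4m+1$ and weight $2$. Thus $Q_i(S)=0$ for $i\leq4m$. Moreover, $S$ is equivalent to its subalgebra of even weights, so all the classes of odd weight in $Q_*(R)$ map to zero in $Q_*(S)$.

We now find a non-zero class of odd weight in $Q_{n-1}(R)$. If $n$ is odd, we take $x$. Let $n$ be even, so that $p\geq3$. Attach to $E_{2m}$ a $(4m+1)$-cell of weight $2$ along $x^2$, obtaining $R_1\to R$. By (F1), in weights $\leq p$ the algebra $R_1$ is the cone of the multiplication by $x^2$ on $E_{2m}$, and $R_1\to R$ is an equivalence in weights $<p$. Since $x^p=0$, the group $\pi_{2m+2p-2}\Sym^p(l[2m])$ injects in the weight $p$ part of $\pi_*R_1$. This group is not zero by (F6).

The algebra $R$ is obtained from $R_1$ by attaching cells of weight $\geq p$. Hence in weight $p$ we have $Q_i(R,R_1)=\pi_i(R,R_1)$, both being the homology of the complex of cells of weight $p$. Since $Q(R_1)$ and $R$ vanish in weight $p$, in this weight $Q_i(R)=\pi_{i-1}R_1$. So $Q_{2m+2p-1}(R)$ contains a non-zero class of weight $p$, as required.

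By Proposition \ref{discrete} over $l$, $R$ is a finite Koszul complex over an ordinary $l$-algebra $A_0$. Then $R$, and so $S\simeq K$, has finite flat dimension over $A_0$. By the same proposition over $A_0$, $S$ is a finite Koszul complex over a flat $A_0$-algebra $B_0$. Let $A$ and $B$ be the localizations of $A_0$ and $B_0$ at the kernels of their maps to $l$. By $(**)$, the map $\HH_n(A,l,l)\to\HH_n(B,l,l)$ is $Q_{n-1}(R)\to Q_{n-1}(S)$.
\end{proof}

In particular, vanishing in a single odd degree does not descend, even along flat homomorphisms.

\begin{ex}\label{even}
Let $p=0$ and let $d\geq4$ be even. The algebra $E_{d-1}=l\oplus l[d-1]$ is bounded. By Proposition \ref{discrete} and $(**)$, there is a local $l$-algebra $(B,\nnn,l)$ with $\HH_d(B,l,l)=l$ and $\HH_n(B,l,l)=0$ for all other $n\geq3$. So parts (i) and (ii) of Theorem \ref{rigid} are false in characteristic zero (for (ii), consider $l\to B$). This also shows that in characteristic zero Theorem \ref{descent} does not reduce to the cases $d=2,3$.
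\end{ex}

\begin{ex}\label{coefficients}
Theorem \ref{descent} does not extend to arbitrary coefficient modules. Let $k=\mathbb{F}_p$, $V=k[t^{1/p^\infty}]$, $\mathfrak{v}=(t^{1/p^\infty})$ and $A=V/t\mathfrak{v}$. The ring $A$ has only one prime ideal. Since $t\mathfrak{v}\simeq\mathfrak{v}$ is flat over $V$ and $\mathfrak{v}=\mathfrak{v}^2$, we have $A\otimes_Vk\simeq k$, and so $\fd_A(k)\leq\fd_V(k)\leq1$. The target of $A\to k$ has zero cotangent complex over $k$. However, since $V$ is perfect,
\[ \HH_1(k,A,A)=\HH_1(V,A,A)=t\mathfrak{v}/t^2\mathfrak{v}\neq0. \]
\end{ex}

\end{document}
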